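\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\St}{\mathrm{P}^1}
\newcommand{\Eu}{\mathcal{E}}
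\newcommand{\cS}{\mathcal{S}}

\title{Exceptional isomorphisms, flag varieties and bad primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex flag variety $G/P$ and let $p$ be a prime. We prove that
the $p$-local algebraic cobordism ring of $X$ is obtained from its Chow ring by
extension of scalars if and only if $p$ is good for the automorphism group
of~$X$. The same condition is necessary and sufficient for $K_0(X)$ and
$\CH^*(X)$ to be $p$-locally isomorphic as abstract rings. In particular,
integral isomorphisms exist exactly in type $A$. This solves, for all flag
varieties, a problem raised by Gandhi and Partida. We also construct integral
isomorphisms for fine moduli spaces of representations of acyclic quivers and of
stable sheaves on the projective plane, including the Hilbert schemes of points.
\end{abstract}

\maketitle

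%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $X$ be a smooth projective complex variety whose Chow ring $\CH^*(X)$ is a
free abelian group. The algebraic cobordism ring $\Omega^*(X)$ is then free over
the Lazard ring $\LL$. It can be viewed as a flat family of rings parametrized by
formal group laws, with fibre $\CH^*(X)$ at the additive law and fibre $K_0(X)$
at the multiplicative law. Over $\Q$ this family is trivial. Integrally there is
no reason to expect an isomorphism of $\LL$-algebras
\begin{equation}\label{eq:exc}
\Omega^*(X)\simeq \LL\otimes \CH^*(X),
\end{equation}
or even a ring isomorphism $K_0(X)\simeq\CH^*(X)$. Such isomorphisms are called
{\em exceptional}.

Projective spaces give the obvious examples, and the presentation of Hornbostel
and Kiritchenko \cite{HK} gives \eqref{eq:exc} for the varieties of complete
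flags in a vector space. An exceptional isomorphism $K_0\simeq\CH^*$ was found by
Berget, Eur, Spink and Tseng \cite{BEST} for permutohedral varieties, and by
Larson, Li, Payne and Proudfoot \cite{LLPP} for wonderful varieties of hyperplane
arrangements and for matroids. Gandhi and Partida \cite{GP} lifted the latter to
cobordism. The only further examples they list are del Pezzo surfaces \cite{DZ}.
They also record an example, due to Speyer, of a smooth projective toric variety
without an exceptional isomorphism, and they ask for a systematic study of the
varieties which satisfy~\eqref{eq:exc}.

For a semisimple group $G$ of arbitrary type, the ring $\Omega^*(G/B)$ was
described by Calm\`es, Petrov and Zainoulline \cite{CPZ} in terms of formal group
algebras. Malag\'on-L\'opez, Zainoulline and Zhong \cite{MZZ} compared the formal
group algebras of different laws by means of {\em deformation maps}. For the
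classical types and $G_2$, with the torsion index inverted, they identified in
this way the successive quotients of the $\gamma$-filtrations in different
theories. Their maps do not commute with the Weyl group, and the comparison does
not extend to the rings themselves.

We determine all flag varieties $X=G/P$ and all subrings $R\subseteq\Q$ for which
\eqref{eq:exc} holds with coefficients in $R$. By Theorem~\ref{thm:main}, this
happens if and only if the {\em bad primes} of the group $\Aut^0(X)$ are
invertible in $R$. If one of them is not, then $K_0(X)\otimes R$ and
$\CH^*(X)\otimes R$ are not isomorphic even as ungraded rings. The answer
depends on $P$ only through $\Aut^0(X)$, and it is not given by the torsion
primes: the prime $2$ obstructs in type $C$, and the prime $3$ obstructs in type
$G_2$. We do not classify all varieties satisfying \eqref{eq:exc}. However, our
necessary condition (Theorem~\ref{thm:lift}) applies to every cellular variety,
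and a general sufficient condition (Lemma~\ref{lem:witt}) gives \eqref{eq:exc}
for quiver moduli and for the Hilbert schemes of points on $\PP^2$.

The two directions rest on different ideas. At good primes there is a deformation
map which does commute with the Weyl group. Conversely, a $p$-local ring
isomorphism $K_0(X)\simeq\CH^*(X)$ forces the first Steenrod operation to lift to
a derivation of degree $p-1$ in characteristic zero. Let $d_{n-1}<d_n$ be the two
largest degrees of basic invariants of a simple group. We show that every
derivation of $\CH^*(G/P)_\Q$ of positive degree less than $d_n-d_{n-1}$ is a
multiple of the Euler derivation. The bad primes are exactly the primes
$p\le d_n-d_{n-1}$, and the Wu formula rules out lifts of this shape.

Section~\ref{sec:prelim} collects the facts we need on cobordism and flag
varieties. In Section~\ref{sec:def} we construct exceptional isomorphisms at good
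primes. In Section~\ref{sec:steenrod} we obtain the obstruction coming from
Steenrod operations, and in Section~\ref{sec:der} we describe derivations of
small degree. Section~\ref{sec:bad} contains the computations at the primes
$2,3,5$ and the proof of the main theorem. Section~\ref{sec:quiver} treats moduli
spaces (Theorem~\ref{thm:quiver} and Corollary~\ref{cor:sheaves}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cobordism and Chow rings}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we fix notation and reduce the construction of an exceptional
isomorphism to that of a multiplicative section.

\medskip

All varieties are defined over $\C$. The letter $R$ denotes a subring of $\Q$,
and a subscript $R$ denotes tensor product with $R$. The Lazard ring $\LL$ is
graded in non-positive degrees. Let
$\exp_F(u)=u+b_1u^2+b_2u^3+\cdots\in\LL_\Q[[u]]$ be the exponential of the
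universal formal group law $F$. For a smooth projective variety $X$ we use the
following results of Levine and Morel \cite{LM}.
\begin{itemize}
\item[($\Omega$1)] $\Omega^*(X)$ is a graded $\LL$-algebra, and $\Omega^i(X)=0$
for $i>\dim X$.
\item[($\Omega$2)] The base change of $\Omega^*(X)$ along the map $\LL\to\Z$
classifying the additive (resp.\ multiplicative) law is $\CH^*(X)$ (resp.\
$K_0(X)$).
\item[($\Omega$3)] There is an isomorphism of graded $\LL_\Q$-algebras
$\ch_\Omega\colon\Omega^*(X)_\Q\to\LL_\Q\otimes\CH^*(X)$ which commutes with
pull-backs, induces the identity modulo $\LL^{<0}$, and sends $c_1^\Omega(L)$ to
$\exp_F(c_1(L))$ for each line bundle $L$.
\end{itemize}
We write $\epsilon\colon\Omega^*(X)\to\CH^*(X)$ for the canonical surjection.

\begin{definition}
We say that $X$ {\em has an exceptional isomorphism over $R$} if the graded
$\LL_R$-algebras $\Omega^*(X)_R$ and $\LL_R\otimes\CH^*(X)$ are isomorphic.
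\end{definition}

By ($\Omega$2), the rings $K_0(X)_R$ and $\CH^*(X)_R$ are then isomorphic.

\begin{lemma}\label{lem:section}
Assume that $\CH^*(X)$ is a free abelian group. For every graded $R$-linear
section $s\colon\CH^*(X)_R\to\Omega^*(X)_R$ of $\epsilon$, the $\LL_R$-linear
extension
\[
s_\LL\colon\LL_R\otimes\CH^*(X)\to\Omega^*(X)_R
\]
is bijective. In particular, $\Omega^*(X)$ is torsion free. If $s$ is a ring
homomorphism, then $X$ has an exceptional isomorphism over $R$.
\end{lemma}

\begin{proof}
The kernel of $\epsilon$ in degree $i$ is $\sum_{j>0}\LL^{-j}\Omega^{i+j}(X)$.
Hence surjectivity follows from ($\Omega$1) by descending induction on $i$. The
endomorphism $\ch_\Omega\circ s_\LL$ of $\LL_\Q\otimes\CH^*(X)$ is the sum of the
identity and a map which raises the codimension. So it is injective, and
therefore so is $s_\LL$.
\end{proof}

Let $G$ be a product of general linear groups and simply connected simple groups.
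Choose a maximal torus, a Borel subgroup and a parabolic subgroup
$T\subset B\subseteq P$. Let $\La$ be the character group of $T$, let $\Sigma$ be
the root system, and let $W_P\subseteq W$ be the Weyl groups of $P$ and $G$. The
characteristic map $\cc\colon S^*(\La)\to\CH^*(G/B)$ sends $\la$ to the first
Chern class of the associated line bundle $L(\la)$. The following facts are
standard; see \cite{Dem73} for (F3) and \cite{Dem77} for (F4).
\begin{itemize}
\item[(F1)] The variety $G/P$ is cellular. The Schubert classes form a basis of
its Chow ring, which coincides with its integral cohomology ring.
\item[(F2)] For $P\subseteq P'$, the ring $\CH^*(G/P)$ is a free module over
$\CH^*(G/P')$ with a homogeneous basis containing $1$. The push-forward to
$\CH^*(G/P')$ is surjective.
\item[(F3)] The map $\cc$ identifies $\CH^*(G/P)_\Q\subseteq\CH^*(G/B)_\Q$ with
the quotient of $S^*(\La)_\Q^{W_P}$ by the ideal generated by the $W$-invariants
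of positive degree. The map $\cc$ becomes surjective after inverting the torsion
primes of $G$, and every torsion prime is bad.
\item[(F4)] If $G$ is simple and $P\ne G$, then $G\to\Aut^0(G/P)$ is surjective,
except for $(C_n,1)=\PP^{2n-1}$, $(B_n,n)=(D_{n+1},n+1)$ and $(G_2,1)=(B_3,1)$.
The group $\Aut^0$ of a product of flag varieties is the product of the groups
$\Aut^0$ of the factors.
\end{itemize}
Here $(\mathfrak{D},k)$ denotes the quotient of a simple group of type
$\mathfrak{D}$ by the maximal parabolic subgroup attached to the node $k$, in the
numbering of Bourbaki.

For a simple group of rank $n$, let $d_1\le\dots\le d_n$ be the degrees of the
basic invariants. Thus $d_n=|\Sigma|/n$ is the Coxeter number. Type $A$ has no
bad primes. For the other types we have
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
 & B_n,\ C_n,\ D_n & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
\text{bad primes} & 2 & 2,3 & 2,3 & 2,3 & 2,3 & 2,3,5\\
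d_n-d_{n-1} & 2 & 4 & 4 & 3 & 4 & 6
\end{array}
\end{equation}
where $n\ge2$ for $B_n$ and $C_n$, and $n\ge4$ for $D_n$. A prime is bad for a
product if it is bad for one of the factors.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivariant deformation maps}\label{sec:def}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we construct exceptional isomorphisms for flag varieties.
Throughout it we assume that the bad primes of $G$ are invertible in $R$, and
that each factor of $G$ of type $A$ is a general linear group.

\begin{lemma}\label{lem:split}
The $R$-linear map $R[\La]\to\La_R$, $e^\mu\mapsto\mu$, has a $W$-equivariant
$R$-linear section $\sigma$.
\end{lemma}

\begin{proof}
We may treat each factor of $G$ separately. For $GL_n$ the group $W$ permutes a
basis $\varepsilon_i$ of $\La$, and we put
$\sigma(\varepsilon_i)=e^{\varepsilon_i}$. In types $B$, $C$, $D$ it acts by signed
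permutations on weights $\varepsilon_i\in\La$ which form a basis of $\La_R$, and
we put $\sigma(\varepsilon_i)=(e^{\varepsilon_i}-e^{-\varepsilon_i})/2$.

In the exceptional types we put
\[
\sigma(\la)=\frac{1}{2d_n}\sum_{\al\in\Sigma}\al^\vee(\la)\,e^\al .
\]
The number $2d_n$ equals $12,24,24,36,60$ for $G_2,F_4,E_6,E_7,E_8$, so it is
invertible in $R$. The endomorphism $\la\mapsto\sum_\al\al^\vee(\la)\al$ commutes
with $W$, hence is a scalar. Its trace is $2|\Sigma|=2nd_n$, so this scalar is
$2d_n$.
\end{proof}

\begin{definition}
Write $\sigma(\la)=\sum_\mu n_\mu(\la)e^\mu$. Let $\widehat{S}$ be the completion
of $\LL_\Q\otimes S^*(\La)$ at the ideal generated by $\La$. The {\em equivariant
deformation map} is the $R$-algebra homomorphism
\[
\Phi\colon S^*(\La)_R\to\widehat{S},\qquad
\Phi(\la)=\sum_\mu n_\mu(\la)\exp_F(\mu).
\]
\end{definition}

The map $\Phi$ commutes with $W$ and sends polynomials without constant term to
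series without constant term.

\begin{remark}
The series $\exp_F(\mu)$ are the generators $x_\mu$ of the formal group algebra
of \cite{CPZ}. Thus $\Phi$ is a variant of the deformation map of
\cite[\S4]{MZZ}, in which a chosen basis $\om_i$ of $\La$ is sent to the elements
$x_{\om_i}$. Averaging over the roots is the formal group counterpart of the
classical use of a trace form to map a group equivariantly to its Lie algebra in
good characteristic \cite{BR}.
\end{remark}

\begin{theorem}\label{thm:good}
For every parabolic subgroup $P$, the variety $G/P$ has an exceptional
isomorphism over $R$.
\end{theorem}

\begin{proof}
Define a homomorphism of graded $R$-algebras
\[
\tilde s\colon S^*(\La)_R\to\Omega^*(G/B)_R,\qquad
\tilde s(\la)=\sum_\mu n_\mu(\la)\,c_1^\Omega(L(\mu)).
\]
Since $\sigma$ is a section, $\epsilon\circ\tilde s=\cc$. By ($\Omega$3),
$\ch_\Omega\circ\tilde s=\cc\circ\Phi$, where $\cc$ is extended $\LL_\Q$-linearly
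and continuously to $\widehat S$.

If $f$ is a $W$-invariant of positive degree, then $\Phi(f)$ is a $W$-invariant
series without constant term, so $\cc(\Phi(f))=0$. By (F3), such $f$ generate the
kernel of $\cc$ rationally. As $\Omega^*(G/B)$ is torsion free, $\tilde s$
vanishes on the kernel of $\cc$. Moreover, $\cc$ is surjective over $R$.
Therefore $\tilde s=s\circ\cc$ for a graded ring homomorphism
$s\colon\CH^*(G/B)_R\to\Omega^*(G/B)_R$, and $s$ is a section of~$\epsilon$.

Let $\pi\colon G/B\to G/P$ be the projection and let $y\in\CH^*(G/P)_R$. By (F2)
and (F3), $y=\pi_*\cc(g)$ for some $g\in S^*(\La)_R$. Hence $\pi^*y=\cc(f)$, where
$f\in S^*(\La)_R^{W_P}$ is, up to sign, the image of $g$ under the divided
difference operator of the longest element of $W_P$. The series $\Phi(f)$ is
$W_P$-invariant. So (F3) and ($\Omega$3) show that
$s(\pi^*y)=\tilde s(f)$ lies in $\pi^*\Omega^*(G/P)_\Q$.

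By (F2), a homogeneous basis of $\CH^*(G/P)$ extends to one of $\CH^*(G/B)$.
Lifting these bases compatibly and applying Lemma~\ref{lem:section}, we see that
$\pi^*$ embeds $\Omega^*(G/P)$ into $\Omega^*(G/B)$ as a direct summand. It
follows that $s(\pi^*y)\in\pi^*\Omega^*(G/P)_R$. Thus $s$ restricts to a
multiplicative section for $G/P$, and Lemma~\ref{lem:section} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Steenrod operations and derivations}\label{sec:steenrod}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we extract a derivation from an arbitrary ring isomorphism
between $K_0$ and the Chow ring (see~\ref{thm:lift}).

\medskip

Let $X$ be a connected smooth projective cellular variety of dimension $d$. Fix a
prime $p$ and put $A=\CH^*(X)_{\Z_{(p)}}$. Since $A/p=H^{2*}(X;\Z/p)$, there is a
Steenrod operation $\St\colon A^i/p\to A^{i+p-1}/p$, which is $\mathrm{Sq}^2$ for
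$p=2$. It is a derivation, it commutes with pull-backs, and $\St(h)=h^p$ for
$h\in A^1$. Let $s_j(X)$ be the sum of the $j$-th powers of the Chern roots of the
tangent bundle. The Wu formula reads
\begin{equation}\label{eq:wu}
\St(y)=s_{p-1}(X)\,y\qquad\text{for }y\in A^{d-p+1}/p .
\end{equation}

The Chern character identifies $K_0(X)_{\Z_{(p)}}$ with a subring $K$ of $A_\Q$.
Put $F^i=A_\Q^{\ge i}$. The structure sheaves of the closures of the cells form a
basis of $K$. Hence taking leading terms identifies
$(K\cap F^i)/(K\cap F^{i+1})$ with $A^i$. The integrality theorem of Adams
\cite{Ad} (see also \cite{At}) says that for $x=x_i+x_{i+1}+\cdots\in K\cap F^i$
\begin{equation}\label{eq:adams}
x_i,\dots,x_{i+p-2}\in A,\qquad p\,x_{i+p-1}\in A,\qquad
p\,x_{i+p-1}\equiv-\St(x_i)\pmod p .
\end{equation}

\begin{definition}
A {\em lift of $\St$} on $X$ is a derivation $D\colon A\to A$ of degree $p-1$
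whose reduction modulo $p$ is $\St$.
\end{definition}

\begin{lemma}\label{lem:filt}
Every ring automorphism $\varphi$ of $A_\Q$ preserves the filtration $F^i$.
\end{lemma}

\begin{proof}
The ideal $F^1$ is the nilradical, so it is preserved. Let $U\subseteq F^1$ be the
set of elements whose component $h$ of degree one induces isomorphisms
$h^{d-2i}\colon A_\Q^i\to A_\Q^{d-i}$ for all $i\le d/2$. It is Zariski open, and
it is non-empty by the hard Lefschetz theorem. So there is $x\in U$ with
$\varphi(x)\in U$.

Define an increasing filtration by $M_{d-2i}=M_{d-2i+1}=F^i$. For every $u\in U$
we have $uM_k\subseteq M_{k-2}$, and $u^k$ induces an isomorphism
$\operatorname{gr}_k^M\to\operatorname{gr}_{-k}^M$ for $k\ge0$. A nilpotent
operator admits exactly one finite filtration with these properties
\cite[1.6.1]{De}. Both $M$ and $\varphi(M)$ have them for the operator of
multiplication by $\varphi(x)$. Hence $\varphi(M)=M$.
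\end{proof}

\begin{theorem}\label{thm:lift}
If $K_0(X)_{\Z_{(p)}}$ and $\CH^*(X)_{\Z_{(p)}}$ are isomorphic as rings, then
$\St$ has a lift on $X$.
\end{theorem}

\begin{proof}
A ring isomorphism $\varphi\colon A\to K$ extends to an automorphism of $A_\Q$.
By Lemma~\ref{lem:filt}, it maps $A\cap F^i$ onto $K\cap F^i$. So
$\operatorname{gr}\varphi$ is an automorphism of the graded ring $A$. Replacing
$\varphi$ by $\varphi\circ(\operatorname{gr}\varphi)^{-1}$, we may assume that
$\varphi=1+\varphi_1+\varphi_2+\cdots$, where $\varphi_j$ is a linear operator of
degree $j$ on $A_\Q$. By \eqref{eq:adams}, the operators
$\varphi_1,\dots,\varphi_{p-2}$ and $p\varphi_{p-1}$ preserve $A$, and the last one
reduces to $-\St$ modulo $p$.

The logarithm of the unipotent automorphism $\varphi$ is a derivation of $A_\Q$.
So is its component of degree $p-1$, which equals
\[
\delta=\varphi_{p-1}+\sum_{k=2}^{p-1}\frac{(-1)^{k-1}}{k}
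\sum_{\substack{j_1+\dots+j_k=p-1\\ j_1,\dots,j_k\ge1}}
\varphi_{j_1}\cdots\varphi_{j_k}.
\]
The double sum preserves $A$. Therefore $D=-p\delta$ is a lift of $\St$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $P\subseteq P'$. If $\St$ has a lift on $G/P$, then it has a lift on $G/P'$.
\end{lemma}

\begin{proof}
Let $\pi\colon G/P\to G/P'$ be the projection. By (F2), $\pi^*$ has a graded
$\CH^*(G/P')$-linear retraction $r$. If $D$ is a lift on $G/P$, then
$r\circ D\circ\pi^*$ is a derivation. Its reduction is
$r\circ\St\circ\pi^*=r\circ\pi^*\circ\St=\St$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Derivations of small degree}\label{sec:der}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $G$ is simple of rank $n\ge2$. We show that a lift of $\St$ at a
bad prime forces a congruence between characteristic classes
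(see~\ref{cor:wu}).

\medskip

The {\em Euler derivation} $\Eu$ of a graded ring multiplies each homogeneous
element by its degree.

\begin{theorem}\label{thm:euler}
Let $0\le e<d_n-d_{n-1}$. Every derivation $D$ of degree $e$ of $\CH^*(G/P)_\Q$
is of the form $q\Eu$ with $q\in\CH^e(G/P)_\Q$.
\end{theorem}

\begin{proof}
Let $f_1,\dots,f_n$ be basic $W$-invariants of degrees $d_1,\dots,d_n$. The ring
$S_P=S^*(\La)_\Q^{W_P}$ is a graded polynomial ring, and it is free over
$\Q[f_1,\dots,f_n]$. By (F3), $\CH^*(G/P)_\Q=S_P/I$ with $I=(f_1,\dots,f_n)$.
Lifting the values of $D$ on polynomial generators, we obtain a derivation
$\theta$ of $S_P$ of degree $e$ which preserves $I$ and induces $D$.

Put $J=(f_1,\dots,f_{n-1})$. For $i<n$, the element $\theta(f_i)\in I$ has degree
less than $d_n$, so it lies in $J$. Also $\theta(f_n)\equiv d_nqf_n\pmod J$ for
some $q\in S_P$ of degree $e$. Thus $\theta-q\Eu$ induces a $\Q[f_n]$-linear
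derivation of $C=S_P/J$. It is enough to show that every such derivation is zero.
As $C$ is free over $\Q[f_n]$, it embeds into $C[f_n^{-1}]$. So it is enough to
show that $C[f_n^{-1}]$ is \'etale over $\Q[f_n^{\pm1}]$, which we may check after
extending scalars to $\C$.

Let $V=\Hom(\La,\C)$. A Coxeter element has an eigenvector $v\in V$ which lies on
no reflecting hyperplane and whose eigenvalue $\zeta$ is a primitive $d_n$-th root
of unity \cite{Ko,Sp}. We have $f_i(v)=f_i(\zeta v)=\zeta^{d_i}f_i(v)$, so
$f_i(v)=0$ for $i<n$. Hence $f_n(v)\ne0$. Every fibre of $V\to V/W$ over a point
$(0,\dots,0,c)$ with $c\ne0$ is therefore the orbit of a non-zero multiple of $v$.
These orbits are free, so $V\to V/W$ and $V\to V/W_P$ are \'etale along them.
Thus $V/W_P\to V/W$ is \'etale over all the points $(0,\dots,0,c)$ with $c\ne0$,
as required.
\end{proof}

Let $X=(\mathfrak{D},k)$, and let $h$ be the ample generator of $\CH^1(X)$. Each
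connected subdiagram of $\mathfrak{D}$ containing the node $k$ defines a smooth
Schubert variety $Z\subseteq X$, which is itself a flag variety of Picard rank
one. We call it a {\em standard subvariety}; the case $Z=X$ is allowed. The
restriction $\CH^*(X)\to\CH^*(Z)$ is surjective and takes $h$ to the ample
generator, which we also denote by $h$.

\begin{corollary}\label{cor:wu}
Let $p$ be bad for $G$, and assume that $\St$ has a lift on $X=(\mathfrak{D},k)$.
Then every standard subvariety $Z$ of dimension $d\ge p$ satisfies
\begin{equation}\label{eq:star}
h\,s_{p-1}(Z)\equiv(d+1)\,h^p\qquad\text{in }\CH^p(Z)/p .
\end{equation}
If $p=2$, then no standard subvariety is a quadric of dimension $3$.
\end{corollary}

\begin{proof}
By \eqref{eq:table}, $p-1<d_n-d_{n-1}$. So the lift is $D=q\Eu$ for some class $q$
with rational coefficients. For $y\in\CH^{d-p}(X)$ we obtain
\[
D(hy)=(d-p+1)\,qhy=(d-p+1)\,D(h)\,y .
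\]
Hence $\St(hy)\equiv(d+1)h^py$ modulo $p$. Restricting to $Z$ and using
\eqref{eq:wu}, we see that the difference of the two sides of \eqref{eq:star}
pairs to zero with $y|_Z$. The restriction is surjective, so \eqref{eq:star}
follows from Poincar\'e duality on $Z$.

Now let $p=2$ and let $Z$ be a quadric of dimension $3$. Let $l\in\CH^2(Z)$ be the
class of a line, so that $h^2=2l$ and $hl$ is the class of a point. Write
$q|_Z=ch$ with $c\in\Q$. The class $D(h)|_Z=2cl$ is congruent to $h^2\equiv0$
modulo $2$, so $c\in\Z_{(2)}$. If $y\in\CH^2(X)$ restricts to $l$, then
$D(y)|_Z=2c\,hl\equiv0$. This contradicts \eqref{eq:wu}, which gives
$\St(l)=3hl\ne0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flag varieties at bad primes}\label{sec:bad}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we find, for each bad prime, a standard subvariety which violates
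Corollary~\ref{cor:wu}, and we deduce the main theorem. In the next three lemmas
$X=(\mathfrak{D},k)$ is not one of the exceptions listed in (F4).

\medskip

We use two remarks on powers of $h$. If $Z$ has a standard subvariety $\PP^m$,
then $h^j$ is non-zero modulo every prime for $j\le m$. For $Z=(G_2,2)$ there is
one Schubert class $\sigma_j$ in each codimension, and the Chevalley formula gives
$h^2=3\sigma_2$ and $h^3=6\sigma_3$.

\begin{lemma}\label{lem:two}
If $\mathfrak{D}$ is not of type $A$ and $p=2$, then $\St$ has no lift on $X$.
\end{lemma}

\begin{proof}
We claim that $X$ has a standard subvariety $Z$ which is a quadric of dimension at
least $3$ or one of $(C_3,2)$, $(F_4,4)$, $(G_2,2)$.

In types $D$ and $E$, an inner node gives the quadric $(A_3,2)$, and an end node
gives a quadric $(D_r,1)$ with $r\ge4$. In types $B$, $C$ and $F_4$, a node
corresponding to a long root gives a quadric $(B_r,1)$ with $r\ge2$. In type
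$C_n$, the nodes $2,\dots,n-2$ give $(A_3,2)$, and for $n\ge3$ the node $n-1$
gives $(C_3,2)$. The node $3$ of $F_4$ also gives $(C_3,2)$. Only $(F_4,4)$ and
$(G_2,2)$ remain, which proves the claim.

The quadric of dimension $3$ is excluded by Corollary~\ref{cor:wu}. In the other
cases $h^2\not\equiv0\pmod 2$, because $Z$ is $(G_2,2)$ or has a standard
subvariety $\PP^2$. Write $s_1(Z)=c_1(Z)=ih$. Then \eqref{eq:star} says that $d-i$
is odd. But $i=d$ for a quadric, while $(d,i)=(7,5)$, $(15,11)$, $(5,3)$ for
$(C_3,2)$, $(F_4,4)$, $(G_2,2)$ respectively.
\end{proof}

\begin{lemma}\label{lem:three}
If $\mathfrak{D}$ is exceptional and $p=3$, then $\St$ has no lift on $X$.
\end{lemma}

\begin{proof}
Suppose first that $k$ is an inner node. In type $E$ there is a standard
subvariety $Z=(A_4,2)$. The nodes $2$ and $3$ of $F_4$ give $Z=(B_3,2)$ and
$Z=(C_3,2)$. Each of these is a variety of two-dimensional subspaces. Let
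$x_1,x_2$ be the Chern roots of the dual tautological bundle, so that
$h=x_1+x_2$, and put $c=x_1x_2$. The ring $\CH^*(Z)_{\Z_{(3)}}$ is generated by
$h$ and $c$, with relations in degrees $4,5$ for $(A_4,2)$ and in degrees $4,6$ in
the other two cases. In particular, $h^3$ and $hc$ are linearly independent
modulo~$3$.

For $(A_4,2)$ the tangent weights are $x_i-y_j$ with $j=1,2,3$, and the power sums
of the $y_j$ are the negatives of those of the $x_i$. For $(B_3,2)$ they are
$x_i\pm y$, $x_i$, $x_1+x_2$, and for $(C_3,2)$ they are $x_i\pm y$, $2x_i$,
$x_1+x_2$; here $y^2=-x_1^2-x_2^2$. Summing the squares we find
\[
s_2(Z)=3h^2-2c,\qquad s_2(Z)=2c,\qquad s_2(Z)=3h^2-4c
\]
respectively. The coefficient of $c$ is prime to $3$, so \eqref{eq:star} fails.

Suppose now that $k$ is an end node. In type $E$, the node $2$ gives $(D_5,5)$ and
the node $1$ gives $(E_6,1)\simeq(E_6,6)$. So $X$ has a standard subvariety $Z$
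from the table below. For each such $Z$, the root system $\Sigma_L$ of the Levi
subgroup is irreducible. Work in the root system of $Z$, normalize the scalar
product so that long roots have square length $2$, and let $\om$ be the
fundamental weight corresponding to $h$. Let $\kappa_L$ be the sum of the squares
of an orthonormal basis of $\om^\perp$. Then
\[
\sum_{\al\in\Sigma_L^+}\al^2=g\,\kappa_L,\qquad
g=\frac{1}{\operatorname{rk}\Sigma_L}\sum_{\al\in\Sigma_L^+}(\al,\al).
\]
Both $\kappa_L+\om^2/(\om,\om)$ and the sum of the squares of all positive roots
are invariant under the Weyl group, so they vanish in the Chow ring. Hence
$s_2(Z)=-g\kappa_L=ah^2$ with $a=g/(\om,\om)$. The values are
\[
\begin{array}{c|ccccccc}
Z & (G_2,2) & (F_4,1) & (F_4,4) & (D_5,5) & (E_6,1) & (E_7,7) & (E_8,8)\\ \hline
g & 2/3 & 4 & 5 & 5 & 8 & 12 & 18\\
(\om,\om) & 2 & 2 & 1 & 5/4 & 4/3 & 3/2 & 2\\
a & 1/3 & 2 & 5 & 4 & 6 & 8 & 9\\
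d+1 & 6 & 16 & 16 & 11 & 17 & 28 & 58
\end{array}
\]
For $(G_2,2)$ the two sides of \eqref{eq:star} are $2\sigma_3$ and $36\sigma_3$.
In the other columns $a\not\equiv d+1\pmod 3$. Moreover, $h^3\not\equiv0\pmod3$
there: the variety $(F_4,1)$ contains the quadric $(B_3,1)$, on which $h^3$ is
twice a generator, and the others contain a standard $\PP^m$ with $m\ge3$. So
\eqref{eq:star} fails in all cases.
\end{proof}

\begin{lemma}\label{lem:five}
If $\mathfrak{D}=E_8$ and $p=5$, then $\St$ has no lift on $X$.
\end{lemma}

\begin{proof}
Each of the nodes $3,\dots,7$ gives the Grassmannian $Z=(A_5,2)$, of dimension
$8$. Put $p_j=x_1^j+x_2^j$, and let $\sigma_\nu$ be the Schubert class of a
partition $\nu$. The tangent weights are $x_i-y_j$ with $j=1,\dots,4$, so
\[
s_4(Z)=2p_4+8p_1p_3-6p_2^2=4\sigma_4+4\sigma_{31}-20\sigma_{22}.
\]
By the Pieri formula, $h\,s_4(Z)=8\sigma_{41}-16\sigma_{32}$ and
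$h^5=4\sigma_{41}+5\sigma_{32}$. The coefficients of $\sigma_{32}$ show that
\eqref{eq:star} fails.

The nodes $2$, $1$, $8$ give $Z=(D_7,7)$, $(E_6,1)$, $(E_8,8)$. Delete from the
diagram of $Z$ the node $j=6$, $2$, $2$ respectively. This gives a standard
subvariety $\PP^m=\PP(V)$ with $m=6$, $5$, $7$. We compute the restriction of the
tangent bundle $T_Z$ to it. Let $Q=V/\mathcal{O}(-1)$ be the tautological quotient
bundle.

Let $\mathfrak{p}\subset\mathfrak{g}$ be the Lie algebras attached to $Z$. Grade
$\mathfrak{g}$ by the coefficient of the simple root $\al_j$. Then $T_Z|_{\PP^m}$
is the direct sum of $T_{\PP^m}$ and of the bundles associated to
$\mathfrak{g}_{-i}/(\mathfrak{g}_{-i}\cap\mathfrak{p})$ for $i>0$. As an
$SL(V)$-module, each $\mathfrak{g}_{-i}$ is an exterior power $\wedge^aV$. Its only
proper non-zero quotient as a module over the stabilizer of a line corresponds to
$\wedge^aQ$. So each summand is determined by the dimensions of
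$\mathfrak{g}_{-i}$ and $\mathfrak{g}_{-i}\cap\mathfrak{p}$. The latter are read
off from the Levi subalgebra, which has type $A_6$, $D_5$, $E_7$ respectively:
\[
\begin{array}{c|c|c|c|c}
Z & d+1 & \dim\mathfrak{g}_{-i} & \dim(\mathfrak{g}_{-i}\cap\mathfrak{p})
 & T_Z|_{\PP^m}\\ \hline
(D_7,7) & 22 & 21 & 6 & T_{\PP^6}\oplus\wedge^2Q\\
(E_6,1) & 17 & 20,\ 1 & 10,\ 0 & T_{\PP^5}\oplus\wedge^3Q\oplus\mathcal{O}\\
(E_8,8) & 58 & 56,\ 28,\ 8 & 35,\ 7,\ 0
 & T_{\PP^7}\oplus\wedge^5Q\oplus\wedge^2Q\oplus\mathcal{O}^{8}
\end{array}
\]
In $K_0(\PP^m)$ we have
$[\wedge^aQ]=\sum_{i=0}^a(-1)^i\binom{m+1}{a-i}[\mathcal{O}(-i)]$. Hence
\[
s_4(T_{\PP^m})=(m+1)h^4,\qquad
s_4(\wedge^aQ)=\sum_{i=1}^a(-1)^i\binom{m+1}{a-i}i^4\,h^4 .
\]
Thus $s_4(Z)|_{\PP^m}=bh^4$, where $b=7+9=16$, $b=6+0=6$ and $b=8-19+8=-3$ in the
three cases. In each case $d+1-b\equiv1\pmod5$. As $m\ge5$, the congruence
\eqref{eq:star} fails after restriction to $\PP^m$.
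\end{proof}

We can now put the two directions together.

\begin{theorem}\label{thm:main}
Let $X=G/P$ be a flag variety and let $R$ be a subring of $\Q$. The following
conditions are equivalent.
\begin{itemize}
\item[(a)] $\Omega^*(X)_R\simeq\LL_R\otimes\CH^*(X)$ as graded $\LL_R$-algebras.
\item[(b)] $\Omega^*(X)_R\simeq\LL_R\otimes\CH^*(X)$ as $\LL_R$-algebras.
\item[(c)] $K_0(X)_R\simeq\CH^*(X)_R$ as rings.
\item[(d)] Every bad prime of $\Aut^0(X)$ is invertible in $R$.
\end{itemize}
\end{theorem}

\begin{proof}
We may choose $G$ with adjoint group $\Aut^0(X)$, taking general linear groups
for the factors of type $A$. Then (d) implies (a) by Theorem~\ref{thm:good}.
Clearly (a) implies (b), and (b) implies (c) by ($\Omega$2).

Assume (c), and suppose that a prime $p$ is bad for a simple factor $G'$ of $G$
and is not invertible in $R$. Then $R\subseteq\Z_{(p)}$, so $\St$ has a lift on
$X$ by Theorem~\ref{thm:lift}. Let $G'/P'$ be the corresponding factor of $X$.
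There is a maximal parabolic subgroup $P''\supseteq P'$ such that $G'/P''$ is not
one of the exceptions of (F4). Indeed, if $P'$ is maximal, this holds by the
choice of $G$. Otherwise there are at least two choices for $P''$, and at most one
of them is exceptional. By Lemma~\ref{lem:descent}, $\St$ has a lift on $G'/P''$.
This contradicts Lemma~\ref{lem:two}, \ref{lem:three} or~\ref{lem:five}.
\end{proof}

\begin{corollary}
A flag variety has an exceptional isomorphism over $\Z$ if and only if it is a
product of varieties of partial flags in vector spaces. For every other flag
variety $X$, the rings $K_0(X)$ and $\CH^*(X)$ are not isomorphic, even after
localization at~$2$.
\end{corollary}

\begin{example}
The symplectic groups have no torsion primes, but the Lagrangian Grassmannian
$(C_n,n)$, $n\ge2$, has an exceptional isomorphism over $R$ only if $1/2\in R$.
The five-dimensional varieties $(G_2,1)$ and $(G_2,2)$ behave differently at the
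prime $3$: the first has an exceptional isomorphism over $\Z[1/2]$, and the second
requires $\Z[1/6]$. For every proper parabolic subgroup of $E_8$, the smallest
possible ring is $\Z[1/30]$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quiver moduli. Applications}\label{sec:quiver}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a product of general linear groups, the map $\Phi$ of Section~\ref{sec:def}
replaces each Chern root $x$ by $\exp_F(x)$. In this last section we apply this
substitution to varieties which are not homogeneous.

\medskip

Let $X$ be a smooth projective variety such that $\CH^*(X)$ is a free abelian
group, and let $E_i$ be finitely many vector bundles on $X$. Let $\cS$ be the ring
of integral polynomials in the formal Chern roots $x_{i,a}$ of the $E_i$ which are
symmetric in the roots of each bundle. Evaluation of Chern classes gives ring
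homomorphisms $\cc\colon\cS\to\CH^*(X)$ and $\cc_\Omega\colon\cS\to\Omega^*(X)$
with $\epsilon\circ\cc_\Omega=\cc$. The derivations
\[
\delta_m=\sum_{i,a}x_{i,a}^{m+1}\,\frac{\partial}{\partial x_{i,a}},\qquad m\ge1,
\]
act on $\cS$. For any two roots $x,y$, the polynomial $\delta_m(x-y)$ is divisible
by $x-y$.

\begin{lemma}\label{lem:witt}
Let $I\subseteq\ker\cc$ be a homogeneous ideal of $\cS$ such that $I_\Q$ is stable
under all $\delta_m$. Assume that $\cS/I\to\CH^*(X)$ has a section which is a
homomorphism of graded rings. Then $X$ has an exceptional isomorphism over $\Z$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the substitution $x_{i,a}\mapsto\exp_F(x_{i,a})$. By ($\Omega$3) and
the splitting principle, $\ch_\Omega\circ\cc_\Omega=\cc\circ\Phi$. Over a
$\Q$-algebra, every formal change of coordinate tangent to the identity is the
exponential of a formal vector field. So $\Phi=\exp(\sum_{m\ge1}a_m\delta_m)$ for
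some $a_m\in\LL_\Q$. If $f\in I$, then all homogeneous components of $\Phi(f)$ lie
in $\LL_\Q\otimes I$, whence $\cc(\Phi(f))=0$. As $\Omega^*(X)$ is torsion free,
$\cc_\Omega(f)=0$. Thus $\cc_\Omega$ factors through $\cS/I$. Composing with the
given section, we obtain a multiplicative section of $\epsilon$, and
Lemma~\ref{lem:section} applies.
\end{proof}

Consider a finite quiver without oriented cycles. Let $\Gamma$ be the quotient of
its path algebra by an ideal contained in the square of the arrow ideal, and
assume that $\Gamma$ has global dimension at most $2$. Let $\mathbf{d}$ be a
primitive dimension vector, and let $\theta$ be an integral linear form on
dimension vectors with $\theta(\mathbf{d})=0$. Following King \cite{Ki}, a module
of dimension $\mathbf{d}$ is {\em stable} (resp.\ {\em semistable}) if $\theta$ is
positive (resp.\ non-negative) on the dimension vectors of its proper non-zero
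submodules.

\begin{theorem}\label{thm:quiver}
Assume that every semistable $\Gamma$-module of dimension $\mathbf{d}$ is stable,
and that $\Ext^2_\Gamma(N,N')=0$ for any two such modules. Then their moduli space
$X$ has an exceptional isomorphism over $\Z$.
\end{theorem}

For a quiver without relations, the conditions on global dimension and on $\Ext^2$
hold automatically. The description of tautological relations used below is due
to Franzen and Reineke \cite{FR}, and their stability under the $\delta_m$ in
rational cohomology was observed by Lim and Moreira \cite{LiM}. We include the
arguments.

\begin{proof}
Since $\mathbf{d}$ is primitive, we can perturb $\theta$ so that
$\theta(\mathbf{e})\ne0$ for all $0<\mathbf{e}<\mathbf{d}$, keeping the signs of
the values which were non-zero. This does not change $X$. Let $\Rep$ be the
vector space of representations of dimension $\mathbf{d}$ of the quiver without
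relations. The group $G_{\mathbf{d}}=\prod_iGL_{\mathbf{d}_i}$ acts on it, and the
moduli space $M$ of stable representations is smooth and projective \cite{Ki}.

Choose a character of $G_{\mathbf{d}}$ which has weight one on the scalars, and
let $H$ be its kernel. Then $G_{\mathbf{d}}=\mathbb{G}_m\times H$. The scalars act
trivially, and $H$ acts freely on the stable locus $\Rep^s$ with quotient $M$. The
standard representations of $H$ give universal bundles $E_i$ on $M$. Restriction
in equivariant Chow theory is a surjection
\[
\cS=\CH^*_{G_{\mathbf{d}}}(\Rep)\longrightarrow
\CH^*_{G_{\mathbf{d}}}(\Rep^s)=\CH^*(M)[t].
\]
Putting $t=0$ gives the evaluation of Chern classes of the $E_i$. Let $I_M$ be the
kernel of this surjection.

We first show that $(I_M)_\Q$ is stable under $\delta_m$. For each $\mathbf{e}$
with $\theta(\mathbf{e})<0$, let $Y_{\mathbf{e}}$ be the variety of pairs consisting
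of a representation and a subrepresentation of dimension $\mathbf{e}$. It is a
vector bundle over a product of Grassmannians. The maps $Y_{\mathbf{e}}\to\Rep$ are
proper, and the union of their images is the complement of $\Rep^s$. By the
localization sequence, $(I_M)_\Q$ is the sum of the images of the corresponding
push-forwards. Divide the roots at the vertex $i$ into $\mathbf{e}_i$ roots
$x'_{i,a}$ and the remaining roots $x''_{i,b}$. The image of the push-forward from
$Y_{\mathbf{e}}$ consists of the symmetrizations of the functions
$fK_{\mathbf{e}}$, where
\[
K_{\mathbf{e}}=\frac{\prod_{\text{arrows }i\to j}\ \prod_{a,b}(x''_{j,b}-x'_{i,a})}
{\prod_{i}\ \prod_{a,b}(x''_{i,b}-x'_{i,a})}
\]
and $f$ is a polynomial which, for each $i$, is symmetric in the $x'_{i,a}$ and in
the $x''_{i,b}$. We have $\delta_mK_{\mathbf{e}}=uK_{\mathbf{e}}$ for a polynomial $u$
with the same symmetries, and $\delta_m$ commutes with symmetrization. This
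proves the stability.

Next we pass to $X$. Choose a minimal set of relations of $\Gamma$, each being a
combination of paths from a vertex $i$ to a vertex $j$. They define a section of
the bundle $\mathcal{R}=\bigoplus_{\text{relations}}\mathcal{H}om(E_i,E_j)$ on $M$
with zero scheme $X$. As the global dimension is at most $2$, the groups
$\Ext^*_\Gamma(N,N')$ are computed by the complex
\[
\bigoplus_{\text{vertices}}\Hom(N_i,N'_i)\to
\bigoplus_{\text{arrows}}\Hom(N_i,N'_j)\to
\bigoplus_{\text{relations}}\Hom(N_i,N'_j).
\]
By assumption the second map is onto for all $N,N'\in X$. For $N=N'$ it is the
differential of the relations. So the section is transverse, $X$ is smooth, and
the class of $X$ in $M$ is the top Chern class of $\mathcal{R}$. This class is
represented by an element $\rho\in\cS$ which is a product of differences of roots.
In particular, $\delta_m\rho\in\cS\rho$, and the image of $\rho$ in $\CH^*(M)[t]$
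does not involve~$t$.

We now use the theorem of King and Walter \cite{KW}, which is based on the method
of Ellingsrud and Str\o mme \cite{ES}. In our situation the first map of the
complex fails to be injective exactly along the diagonal of $X\times X$, and the
Porteous formula expresses the class of the diagonal through Chern classes of the
$E_i$. Their theorem concludes that $\CH^*(X)$ is a free abelian group, that it is
generated as a ring by these Chern classes, and that rational and numerical
equivalence on $X$ coincide.

Thus $\CH^*(M)\to\CH^*(X)$ is surjective. By the projection formula, a class $y$
restricts to zero if and only if $y\cdot[X]=0$. Hence the surjection
$\cS\to\CH^*(X)[t]$ has kernel
\[
I=\{f\in\cS\mid f\rho\in I_M\}.
\]
For $f\in I_\Q$, both $\delta_m(f\rho)$ and $f\,\delta_m(\rho)$ lie in $(I_M)_\Q$.
So $\delta_m(f)\rho\in(I_M)_\Q$, that is, $\delta_m(f)\in I_\Q$. Finally, the
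inclusion $\CH^*(X)\subset\CH^*(X)[t]=\cS/I$ is a multiplicative section of the
map $t\mapsto0$. The theorem follows from Lemma~\ref{lem:witt}.
\end{proof}

\begin{corollary}\label{cor:sheaves}
Let $X$ be the moduli space of Gieseker stable sheaves on $\PP^2$ of rank $r>0$,
degree $c$ and Euler characteristic $\chi$, where $\gcd(r,c,\chi)=1$. Then
\[
\Omega^*(X)\simeq\LL\otimes\CH^*(X)\qquad\text{and}\qquad K_0(X)\simeq\CH^*(X).
\]
In particular, this holds for the Hilbert scheme of $n$ points on $\PP^2$, for
every $n$.
\end{corollary}

\begin{proof}
We may assume that $X$ has positive dimension. We use the construction of $X$ by
Kronecker complexes \cite{LP,Oh}. After a twist by a line bundle and a shift, the
Beilinson equivalence of derived categories identifies $X$ with the moduli space
of $\theta$-stable modules of some dimension $\mathbf{d}$ over a Beilinson algebra
$\Gamma$, for a form $\theta$ which admits no strictly semistable modules. The
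algebra $\Gamma$ has an acyclic quiver with three vertices and global dimension
$2$. The vector $\mathbf{d}$ is primitive because $r,c,\chi$ are coordinates on
$K_0(\PP^2)$. If the modules $N,N'$ correspond to sheaves
$\mathcal{F},\mathcal{F}'$, then
\[
\Ext^2_\Gamma(N,N')=\Ext^2(\mathcal{F},\mathcal{F}')
=\Hom(\mathcal{F}',\mathcal{F}(-3))^\vee=0
\]
by Serre duality and stability. So Theorem~\ref{thm:quiver} applies.
\end{proof}

\end{document}
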